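\documentclass[letterpaper,conference,9pt]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{\bf Theorem}
\newtheorem{lem}[thm]{\bf Lemma}
\newtheorem{prop}[thm]{\bf Proposition}
\newenvironment{proof}{\paragraph*{Proof}}{\hfill$\square$\newline}
\newcommand{\E}{\mathbb E}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\QEDA}{\hfill\ensuremath{\square}}

\title{\LARGE\bf A Short Proof of the $\pi/2$ Bound for\\ Adaptive One-bit Mean Estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kipnis and Duchi proved that if each of $n$ normal samples of variance $\sigma^2$ is reduced to one adaptively chosen bit, then every estimator of the mean has Bayes risk at least $\pi\sigma^2/(2n+\pi\sigma^2I_0)$, where $I_0$ is the Fisher information of the prior. We give a short, self-contained proof of this inequality under the same hypotheses. The constant comes from one observation: for standard normal $Z$, the variance of $|Z-t|$ is smallest at $t=0$. The proof needs no reduction to intervals or thresholds and no estimate of the normal distribution function. For completeness, we also verify directly that averaged sign updates attain the bound asymptotically.
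\end{abstract}

\section{Introduction}

When data are gathered in one place and analyzed in another, the link between the two can limit accuracy as much as the noise does. A basic instance is a network of $n$ sensors, each of which sees one sample from $\mathcal N(\theta,\sigma^2)$ and may send one bit to a center that estimates $\theta$. The cost of this restriction depends on what a sensor knows when it sends its bit:
\begin{itemize}
\item[(i)] \emph{Centralized:} all the samples.
\item[(ii)] \emph{Adaptive:} its own sample and the earlier bits.
\item[(iii)] \emph{Distributed:} its own sample alone.
\end{itemize}
The main theorem of Kipnis and Duchi \cite[Thm.~2]{KD17} is a lower bound on the mean squared error (MSE) in setting (ii), and therefore also in (iii). It shows that the MSE is asymptotically at least $\pi/2$ times that of the sample mean. They also show that this factor is attainable in setting (ii).

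The purpose of this paper is to simplify the proof of the lower bound. The difficulty is that a bit may indicate membership in an arbitrary measurable set. We avoid looking at this set at all. Whatever the set is, an estimate of the noise $Z$ from the bit takes just two values, say $t\pm d$. Folding the line at $t$ sends both to the same number $d$, so the MSE of the estimate is at least $\Var|Z-t|$. A comparison with an independent copy of $Z$ shows that this variance is at least $\Var|Z|=1-2/\pi$. One integration by parts and the Cauchy--Schwarz inequality then give the theorem.

\subsection*{Related Works}

The proof in \cite{KD17} bounds the Fisher information of one bit and then applies the van Trees inequality. The one-bit bound takes three steps. The set defining the bit is approximated by a finite union of intervals. An induction on the number of endpoints, with an analysis of stationary points and boundary cases, reduces the problem to a single threshold. Finally, the inequality
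\begin{equation}\label{eq:probit}
\frac{\phi(x)^2}{\Phi(x)(1-\Phi(x))}\le\frac2\pi
\end{equation}
for the standard normal density $\phi$ and distribution function $\Phi$ is taken from Sampford \cite{Sampford}. The journal version \cite{KD22} treats symmetric log-concave noise, and assumes that the analogous ratio is non-increasing in $|x|$. Kumar and Vatedka \cite{KV} use the van Trees method when the variance is unknown.

The closest work to ours is by Barnes, Han and \"Ozg\"ur \cite{BHO18,BHO20}. They express the score of a message as the conditional mean of the score of the sample, an idea we also use, and show in \cite{BHO18} that half-spaces are the most informative one-bit quantizers of a Gaussian. A reduction to half-lines can replace the first two steps above, but the maximization \eqref{eq:probit} remains. Our argument needs neither the reduction nor \eqref{eq:probit}.

The value $1-2/\pi$ for the best two-level quantizer of a standard normal variable is classical \cite{Max,Lloyd}. Its global optimality follows from uniqueness theorems for log-concave densities \cite{Kieffer}, or from Tarpey's theorem on two principal points \cite{Tarpey}. Describing two points by their midpoint and half-distance is also familiar from that literature; see Flury \cite{Flury}. The integration by parts is the one in the proof of the van Trees inequality by Gill and Levit \cite{GL}. What we add is the independent-copy proof of Prop.~\ref{prop:fold}, which we have not seen elsewhere, and its direct use in the adaptive problem. None of the results just cited is assumed below.

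\subsection*{Paper Organization}

Section~\ref{sec:problem} fixes the model. Section~\ref{sec:quant} proves the quantization inequality. Section~\ref{sec:results} deduces the lower bound and states the matching upper bound, and Section~\ref{sec:conc} concludes. The Appendix concerns only the upper bound.

\section{Problem Formulation}\label{sec:problem}

The parameter $\theta$ is drawn from a prior on a closed interval $\Theta\subseteq\mathbb R$, possibly unbounded. The samples are
\[
X_i=\theta+\sigma Z_i,\qquad i=1,\dots,n,
\]
where the $Z_i$ are standard normal, independent of each other and of $\theta$. The message $M_i\in\{-1,1\}$ is any measurable function of $X_i$ and $M^{i-1}=(M_1,\dots,M_{i-1})$. An estimator $\widehat\theta_n$ is any real function of $M^n$, and its risk is $\E(\widehat\theta_n-\theta)^2$. Since $\widehat\theta_n$ has at most $2^n$ values, it is bounded.

For the lower bound we make the assumptions under which the van Trees inequality is applied in \cite{KD17}. The prior has a locally absolutely continuous density $q$ on $\Theta$ that tends to zero at the endpoints. Extended by zero, $q$ is then locally absolutely continuous on $\mathbb R$, and $q'=0$ almost everywhere on $\{q=0\}$. We write
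\[
S=\frac{q'(\theta)}{q(\theta)},\qquad I_0=\E S^2 .
\]

\section{Relation to Scalar Quantization}\label{sec:quant}

The one-bit constraint enters the proof only through the following inequality.

\begin{prop}\label{prop:fold}
Let $Z$ be standard normal, and let $Y$ be any random variable on the same space that takes at most two values. Then
\[
\E(Z-Y)^2\ge 1-\frac2\pi .
\]
\end{prop}

\begin{proof}
Write the two values as $t\pm d$ with $d\ge0$, so that $|Y-t|=d$. By the triangle inequality,
\[
\E(Z-Y)^2\ge\E\big(|Z-t|-d\big)^2\ge\Var|Z-t| .
\]
Let $Z'$ be an independent copy of $Z$. Then $D=Z-Z'$ and $T=Z+Z'$ are independent centered normal variables. Since $(|x|-|y|)^2=\min\{(x-y)^2,(x+y)^2\}$,
\begin{align*}
2\Var|Z-t|&=\E\big(|Z-t|-|Z'-t|\big)^2\\
&=\E\min\{D^2,(T-2t)^2\}.
\end{align*}
Among intervals of a given length, the one centered at $0$ is the most likely to contain $T$. So $(T-2t)^2$ is stochastically at least $T^2$. As $D$ is independent of $T$, the last expectation is smallest at $t=0$. Hence $\Var|Z-t|\ge\Var|Z|=1-2/\pi$.
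\end{proof}

\section{Results}\label{sec:results}

Thm.~\ref{thm:lower} is the main theorem of \cite{KD17}, and its complete proof follows the statement. Thm.~\ref{thm:upper} shows that the constant cannot be improved.

\subsection{A lower bound for adaptive schemes}

\begin{thm}[{\cite[Thm.~2]{KD17}}]\label{thm:lower}
Under the assumptions of Section~\ref{sec:problem}, for every $n$, every choice of adaptive one-bit messages and every estimator,
\[
\E(\widehat\theta_n-\theta)^2\ge\frac{\pi\sigma^2}{2n+\pi\sigma^2I_0}.
\]
If $I_0<\infty$, the right side is $\pi\sigma^2/(2n)+O(n^{-2})$.
\end{thm}

\begin{proof}
Put $\Delta=\widehat\theta_n-\theta$. We may assume that $I_0$ and $\E\Delta^2$ are finite.

\emph{Integrate by parts.} Let $b(t)=\E[\widehat\theta_n\mid\theta=t]$. This is the integral of a bounded function of the samples against their normal density. Differentiating that density shows that $b'$ is bounded and that
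\[
b'(t)=\frac1\sigma\,\E\Big[\Delta\sum_{i}Z_i\ \Big|\ \theta=t\Big],
\]
where $\Delta$ may replace $\widehat\theta_n$ because the $Z_i$ are centered. The function $(b(t)-t)q(t)$ and its derivative are integrable, by Cauchy--Schwarz and the finiteness of $\E\Delta^2$ and $I_0$. The derivative therefore integrates to zero, that is, $\E b'(\theta)-1+\E[\Delta S]=0$. Thus
\begin{equation}\label{eq:ibp}
\E\Big[\Delta\Big(S+\frac1\sigma\sum_{i}Z_i\Big)\Big]=1 .
\end{equation}

\emph{Replace each $Z_i$ by its estimate.} Let $Y_i=\E[Z_i\mid\theta,M^i]$. The error $\Delta$ is a function of $(\theta,M^i)$ and $Z_{i+1},\dots,Z_n$, and these later variables are independent of $(\theta,M^i,Z_i)$. Hence $\E[\Delta Z_i]=\E[\Delta Y_i]$, and \eqref{eq:ibp} holds with $Y_i$ in place of $Z_i$.

Given $(\theta,M^{i-1})$, the variable $Z_i$ is standard normal, while $Y_i$ has mean zero and takes at most two values. The zero mean makes $S,Y_1,\dots,Y_n$ orthogonal. Prop.~\ref{prop:fold}, applied conditionally, gives
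\[
\E Y_i^2=1-\E(Z_i-Y_i)^2\le\frac2\pi .
\]
By Cauchy--Schwarz,
\[
1\le\E\Delta^2\cdot\E\Big(S+\frac1\sigma\sum_iY_i\Big)^2
\le\E\Delta^2\cdot\Big(I_0+\frac{2n}{\pi\sigma^2}\Big),
\]
which is the claim.
\end{proof}

Randomized encoders and estimators obey the same bound: condition on their random seeds.

\subsection{An estimator attaining the bound}

Let $\gamma_n>0$ tend to zero and satisfy, for some $0<\lambda\le1$,
\begin{equation}\label{eq:steps}
\frac{\gamma_n-\gamma_{n+1}}{\gamma_n}=o(\gamma_n),\qquad
\sum_{n=1}^\infty\frac{\gamma_n^{(1+\lambda)/2}}{\sqrt n}<\infty .
\end{equation}
An example is $\gamma_n=n^{-\beta}$ with $1/2<\beta<1$. Starting from a constant $\theta_0$, the scheme of \cite{KD17} sends $M_n=\sgn(X_n-\theta_{n-1})$, with $\sgn(0)=1$, and computes
\[
\theta_n=\theta_{n-1}+\gamma_nM_n,\qquad
\widehat\theta_n=\frac1n\sum_{k=1}^n\theta_k .
\]

\begin{thm}[{cf.\ \cite[Thm.~3]{KD17}}]\label{thm:upper}
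This estimator has the following properties.
\begin{enumerate}
\item[(i)] For every fixed $\theta$, and hence under every prior,
\[
\sqrt n(\widehat\theta_n-\theta)\overset{d}{\to}\mathcal N(0,\pi\sigma^2/2).
\]
\item[(ii)] If $\theta$ is fixed, or more generally if $\E\exp(\delta|\theta|)<\infty$ for some $\delta>0$, then
\[
n\,\E(\widehat\theta_n-\theta)^2\to\pi\sigma^2/2 .
\]
\end{enumerate}
\end{thm}

\subsubsection*{Sketch of Proof}
Up to an error that vanishes in $L^2$, the variable $\sqrt n(\widehat\theta_n-\theta)$ equals $\sigma\sqrt{\pi/(2n)}\sum_{k\le n}\sgn(Z_k)$. The Appendix gives the full argument.\\

In \cite{KD17} this result is obtained by citing general theorems on stochastic approximation \cite{PJ,Polyak}. Our statement differs in three respects. It makes the condition $\gamma_n\to0$ explicit. It drops the further step-size conditions imposed there for (ii). It also specifies a tail condition on the prior in (ii). Some such condition is necessary, because $\widehat\theta_n$ is bounded and so has infinite risk whenever $\E\theta^2=\infty$.

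\section{Conclusions}\label{sec:conc}

The factor $\pi/2$ in adaptive one-bit estimation of a normal mean is the reciprocal of $1-\Var|Z|$. Given the parameter and the past, each bit yields a two-valued estimate of the current noise, and folding shows that no such estimate has MSE below $\Var|Z|$. Adaptivity cannot help beyond this, because the estimates are orthogonal however the bits are chosen. Inequality \eqref{eq:probit}, an input to the original proof, is now a consequence: it is Prop.~\ref{prop:fold} for $Y=\E[Z\mid\sgn(Z-x)]$.

\appendix

\subsection*{Proof of Thm.~\ref{thm:upper}}

We follow the linearization and weighting method of Polyak and Juditsky \cite{PJ}, proving what is needed for this recursion. Rescale so that $\sigma=1$, and assume $\E\exp(\delta|\theta|)<\infty$, which includes fixed $\theta$. Constants $C$ do not depend on $k$ or $n$. Put
\[
e_k=\theta_k-\theta,\quad \psi(x)=2\Phi(x)-1,\quad c=\psi'(0)=\sqrt{2/\pi}.
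\]
Let $\mathcal F_k$ be generated by $\theta,X_1,\dots,X_k$. Then
\[
e_k=e_{k-1}+\gamma_kM_k,\qquad \E[M_k\mid\mathcal F_{k-1}]=-\psi(e_{k-1}).
\]
By \eqref{eq:steps}, $\eta_k=\gamma_k/\gamma_{k+1}-1$ is $o(\gamma_k)$. We need two lemmas.

\begin{lem}\label{lem:mom}
$\E e_k^4\le C\gamma_k^2$ for $k\ge1$.
\end{lem}

\begin{lem}\label{lem:weights}
Let $\rho_k=1+\eta_k-c\gamma_k$. For each $n$, define $u_n=c\gamma_n-1$ and $u_k=\rho_ku_{k+1}+\eta_k$ for $k=n-1,\dots,1$. Then $|u_k|\le C$ and $\sum_{k\le n}u_k^2=o(n)$.
\end{lem}

\subsubsection*{Proof of Lem.~\ref{lem:mom}}
Let $a=\delta/4$ and $V(x)=\sinh^4(ax)$. Each $v_k=\E V(e_k)$ is finite, since $\theta_k$ is bounded. We have
\[
V'(x)=4aV(x)\coth(ax),\qquad V''=a^2\big(16V+12\sqrt V\big).
\]
The function $\psi(x)\coth(ax)$ is positive and continuous off $0$, with positive limits at $0$ and $\pm\infty$. So $V'\psi\ge3\kappa V$ for some $\kappa>0$. For $|y|\le\gamma_k$, the addition formula gives $|\sinh(a(x+y))|\le C(|\sinh(ax)|+\gamma_k)$. Taylor's theorem now yields, with $W=V(e_{k-1})$,
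\[
\E[V(e_k)\mid\mathcal F_{k-1}]\le(1-3\kappa\gamma_k)W+C\gamma_k^2\big(W+\sqrt W+\gamma_k^2\big).
\]
Here $C\gamma_k^2\sqrt W\le\kappa\gamma_kW+C^2\gamma_k^3/(4\kappa)$, and $C\gamma_k^2\le\kappa\gamma_k$ for large $k$. Hence, eventually,
\[
v_k\le(1-\kappa\gamma_k)v_{k-1}+C\gamma_k^3 .
\]
Since $(\gamma_{k-1}/\gamma_k)^2=1+o(\gamma_k)$, the ratios $t_k=v_k/\gamma_k^2$ eventually satisfy
\[
t_k\le(1-\kappa\gamma_k/2)\,t_{k-1}+C\gamma_k\le\max\{t_{k-1},2C/\kappa\}.
\]
They are therefore bounded, and $a^4x^4\le V(x)$ finishes the proof. \QEDA

\subsubsection*{Proof of Lem.~\ref{lem:weights}}
Fix $\epsilon\in(0,1]$. Choose $k_0$ so that $c\gamma_k\le1/2$ and $|\eta_k|\le\epsilon c\gamma_k/2$ for $k\ge k_0$. For $k_0\le k<n$ we have $0\le\rho_k\le1-c\gamma_k/2$, and so
\[
|u_k|-\epsilon\le(1-c\gamma_k/2)\big(|u_{k+1}|-\epsilon\big).
\]
Let $g_n=\min_{j\le n}\gamma_j$. Since $|u_n|\le1$ for $n\ge k_0$, iteration gives
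\[
|u_k|\le\epsilon+(1-cg_n/2)^{n-k},\qquad k_0\le k\le n .
\]
Take $\epsilon=1$. The finitely many steps with $k<k_0$ have coefficients independent of $n$, so $|u_k|\le C$ throughout. For general $\epsilon$ we then obtain
\[
\sum_{k\le n}|u_k|\le Ck_0+\epsilon n+\frac{2}{cg_n}.
\]
Finally, $1/\gamma_{k+1}-1/\gamma_k=\eta_k/\gamma_k\to0$, so $1/g_n=o(n)$. Thus $\sum_{k\le n}|u_k|=o(n)$, and the same holds for the squares. \QEDA\\

We now prove the theorem. Set
\[
\xi_k=M_k+\psi(e_{k-1}),\quad r_k=ce_{k-1}-\psi(e_{k-1}),\quad B_k=\sgn(Z_k).
\]
Then $\xi_k+r_k=e_k/\gamma_k-(1/\gamma_k-c)e_{k-1}$. Multiply by $1+u_k$ and sum over $k\le n$. By the definition of the $u_k$, each of $e_1,\dots,e_n$ receives the coefficient $c$. Therefore
\begin{align*}
c\sum_{k\le n}e_k-\sum_{k\le n}B_k
={}&(1+u_1)(1/\gamma_1-c)e_0+\sum_{k\le n}(1+u_k)r_k\\
&+\sum_{k\le n}u_k\xi_k+\sum_{k\le n}(\xi_k-B_k).
\end{align*}
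Each of the four terms on the right has $L^2$ norm $o(\sqrt n)$:
\begin{enumerate}
\item The first is bounded in $L^2$.
\item Since $\psi''$ is bounded, $|r_k|\le Ce_{k-1}^2$. By the two lemmas, the second term has norm at most $C(1+\sum_{k\le n}\gamma_k)$. Condition \eqref{eq:steps} implies $\sum_k\gamma_k/\sqrt k<\infty$, so this is $o(\sqrt n)$ by Kronecker's lemma.
\item The $\xi_k$ are martingale differences with $|\xi_k|\le2$, and the $u_k$ are deterministic. The third term thus has second moment at most $4\sum_{k\le n}u_k^2=o(n)$.
\item The variable $\xi_k-B_k$ is $M_k-B_k$ minus its conditional mean given $\mathcal F_{k-1}$. These differences are therefore orthogonal, and by Lem.~\ref{lem:mom},
\[
\E(\xi_k-B_k)^2\le4\,\mathbb P(M_k\ne B_k)=2\,\E|\psi(e_{k-1})|\to0 .
\]
\end{enumerate}
It follows that
\[
\sqrt n(\widehat\theta_n-\theta)-\sqrt{\frac{\pi}{2n}}\sum_{k\le n}B_k\to0\quad\text{in }L^2 .
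\]
The $B_k$ are independent fair signs. The central limit theorem gives (i), and taking second moments gives (ii). \QEDA

\end{document}
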